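# Sharp a posteriori goal-oriented bounds for the Poisson problem without mesh assumptions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the error of a piecewise polynomial approximation of the Poisson problem can be bounded sharply, at nearly linear cost, on every simplicial mesh. No minimum angle, maximum angle, grading or alignment condition is imposed. In two dimensions we construct potential and equilibrated flux reconstructions that give constant-free bounds for the energy error and for linear outputs. For the Laplacian with piecewise polynomial data, the effectivity index is at most $1+\varepsilon$. The output bound gap is at most $2\varepsilon^2$ times the product of the elementwise best approximation errors of the primal and adjoint fluxes. On $N$ triangles the method takes $O(NL\log N)$ operations and four standard finite element solves with $O(NL)$ unknowns, where $L$ is logarithmic in the smallest element height. In three dimensions a randomized algorithm attains the same effectivity with any prescribed confidence. Two examples show that neither patchwise estimators nor polynomial reconstructions of fixed degree on the given mesh can achieve this.

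**Keywords:** guaranteed output bounds, goal-oriented error estimation, potential and equilibrated flux reconstructions, anisotropic and degenerate meshes, matching function.

## 1. Introduction

A simulation is often run to obtain one number, a linear output $s$ of the exact solution. One then wants an interval that is certain to contain $s$. Such intervals follow from the hypercircle of Prager and Synge [2], applied to the primal and adjoint problems [3, 4, 5]. Parés, Nguyen, Díez and Peraire [1] reduce their computation to a potential and an equilibrated flux reconstruction for each problem, and obtain these from hybridizable discontinuous Galerkin (HDG) approximations. The interval is valid on any mesh. Whether it is narrow depends on the reconstructions.

On shape-regular meshes, local reconstructions are known to be efficient [6, 7]. Layers and edge singularities, however, call for stretched elements. There the classical estimates contain a *matching function* [8, 9], which depends on the unknown error and can be as large as the aspect ratio, or they rely on a superconvergence assumption [10]. Kopteva removed the matching function under the maximum angle condition and further hypotheses on the vertex patches [11], and proved efficiency for linear elements on partially structured meshes [12]. Ishizaka [13] has recently shown that even the best Raviart–Thomas flux can be inefficient, leaving open whether other reconstructions are uniformly efficient. Passing to a shape-regular refinement is no remedy, since its size can grow like a power of the aspect ratio.

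The present work removes the assumptions on the mesh altogether. The approximation may come from any method, and no Galerkin orthogonality is used.

The planar construction rests on one observation. A sufficiently high complex derivative of the error is holomorphic across all mesh edges, and it is controlled by the energy error however thin the triangles are. It therefore suffices to work on a shape-regular mesh that contains the given *vertices* and ignores the given *edges*. The edges enter through a polynomial correction function, a device taken from unfitted interface methods [14, 15]. The special role of vertices is reminiscent of Davis's triangle formula [16]. The auxiliary mesh is built as in [17], and integration over two meshes without forming their overlay was achieved, by other means, in [18].

In three dimensions we use a multilevel representation of the residual norm [19, 20] and evaluate it by hashing. The tools are random signs [21], precision sampling [22], range-efficient linear hashing [23] and Barvinok's lattice point algorithm [24, 25]. A different randomized residual estimator appears in [26].

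Section 2 fixes the notation. Section 3 presents the planar reconstructions, their sharpness and their cost. Section 4 treats tetrahedral meshes, Section 5 gives the two examples, and Section 6 concludes. The proofs are in Appendices A–D.

## 2. Model problem

Let $\Omega\subset\mathbb R^d$, $d=2,3$, be a bounded Lipschitz polygon or polyhedron whose boundary is split into $\Gamma_D\neq\emptyset$ and $\Gamma_N$. We consider

$$q=-\nu\nabla u,\quad \nabla\cdot q=f\ \text{ in }\Omega,\qquad u=g_D\ \text{ on }\Gamma_D,\qquad q\cdot n=g_N\ \text{ on }\Gamma_N, \tag{1}$$

and the output

$$s=\ell^O(u,q)=(f^O,u)+\langle g_D^O,q\cdot n\rangle_{\Gamma_D}+\langle g_N^O,u\rangle_{\Gamma_N}.$$

The adjoint pair $(\xi,\zeta)$ solves (1) with data $(f^O,g_D^O,-g_N^O)$.

Let $\mathcal T$ be **any** conforming mesh of $N\ge2$ simplices that resolves $\Gamma_D$. The coefficient $\nu>0$ is constant on each element, and $\mu=\nu_{\max}/\nu_{\min}$. Fix $p\ge1$ and let $\mathbb P^p(\mathcal T)$ denote the discontinuous piecewise polynomials of degree at most $p$. With $\|\cdot\|$ the $L^2$ norm, put

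$$|||v|||=\|\nu^{-1/2}v\|,\qquad E(v)=\min_{\boldsymbol\pi\in\mathbb P^p(\mathcal T)^d}\|v-\boldsymbol\pi\|.$$

A *potential reconstruction* is a function $\tilde u\in H^1(\Omega)$ equal to $g_D$ on $\Gamma_D$. An *equilibrated flux reconstruction* is a field $\tilde q\in H(\operatorname{div};\Omega)$ with $\nabla\cdot\tilde q=f$ and $\tilde q\cdot n=g_N$ on $\Gamma_N$. By the Helmholtz decomposition, every $q_h\in L^2(\Omega)^d$ satisfies

$$|||q-q_h|||^2=\min_{\tilde u}|||q_h+\nu\nabla\tilde u|||^2+\min_{\tilde q}|||q_h-\tilde q|||^2. \tag{2}$$

Given reconstructions for both problems, [1, Theorem 1] states that

$$|s-\tilde s|\le\tfrac12\Delta,\qquad \Delta=|||\tilde q+\nu\nabla\tilde u|||\;|||\tilde\zeta+\nu\nabla\tilde\xi|||, \tag{3}$$

where $\tilde s=\ell^O(\tilde u,\tilde q)+\frac12(\nu^{-1}(\tilde q+\nu\nabla\tilde u),\tilde\zeta-\nu\nabla\tilde\xi)$. The number $\Delta$ is the *bound gap*.

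We assume piecewise polynomial data. Precisely, we are given a potential reconstruction $u^0\in\mathbb P^{p+1}(\mathcal T)$ and an equilibrated flux reconstruction $q^0\in\mathbb P^p(\mathcal T)^d$, and likewise for the adjoint problem. They need not be accurate. The HDG reconstructions of [1] are one choice.

**Remark 1.** A general $f$ may be replaced by its elementwise projection $\Pi f\in\mathbb P^{p-1}(\mathcal T)$. In the energy norm this changes $q$ by at most the data oscillation $(\sum_K\pi^{-2}\nu_K^{-1}h_K^2\|f-\Pi f\|_K^2)^{1/2}$, where $h_K=\operatorname{diam}K$. This holds for simplices of any shape.

## 3. Bounds for the quantity of interest on arbitrary triangulations

In this section $d=2$.

### 3.1. Projection onto gradients using an auxiliary mesh

Both minima in (2) are instances of one problem. Let $\Gamma$ be a union of boundary edges and $V=\{v\in H^1(\Omega):v|_\Gamma=0\}$, taken modulo constants if $\Gamma=\emptyset$. Given $g\in\mathbb P^p(\mathcal T)^2$, we must approximate the function $w\in V$ with

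$$(\nabla w,\nabla v)=(g,\nabla v)\qquad\forall v\in V. \tag{4}$$

An *auxiliary mesh* is a conforming triangulation $\mathcal S$ of $\Omega$, with angles at least $\alpha>0$, whose vertices include those of $\mathcal T$. Its edges may cross those of $\mathcal T$ arbitrarily. Let $\mathcal S_j$ result from $j$ uniform subdivisions of each triangle into four similar ones. Let $V_j\subset V$ be the Lagrange space of degree $p+1$ on $\mathcal S_j$, with nodal interpolant $I$.

For an interior edge $e=K\cap K'$ of $\mathcal T$, define $D_e\in\mathbb P^{p+1}$ by

$$\nabla^2D_e=\nabla\cdot(g_{K'}-g_K),\qquad D_e=0\ \text{ and }\ \partial_nD_e=(g_{K'}-g_K)\cdot n\ \text{ on the line through }e, \tag{5}$$

where $\nabla^2$ is the Laplacian. Expanding in powers of the normal coordinate determines $D_e$ uniquely and explicitly.

The edges of $\mathcal T$ cut an open triangle $Q\in\mathcal S_j$ along disjoint chords, so the resulting cells form a tree. On one cell $K\cap Q$, choose a polynomial of degree at most $p+1$ with Laplacian $\nabla\cdot g_K$. Continue it through $Q$ by adding $D_e$ whenever $e$ is crossed from $K$ to $K'$. Call the result $v_Q$, and define the *correction function* $b$ by

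$$b|_Q=v_Q-Iv_Q.$$

Finally put $R_\Gamma g=b+z_h$, where $z_h\in V_j$ solves the standard finite element system

$$(\nabla z_h,\nabla v)=(g-\nabla b,\nabla v)\qquad\forall v\in V_j. \tag{6}$$

**Theorem 1.** *For every triangulation $\mathcal T$, every auxiliary mesh and every $j\ge0$, we have $R_\Gamma g\in V$ and*

$$\|\nabla(w-R_\Gamma g)\|\le C_0\,2^{-j/4}E(\nabla w),$$

*where $C_0$ depends only on $p$ and $\alpha$.*

The proof is given in Appendix A.

### 3.2. Bounds from potential and equilibrated flux reconstructions

For simplicity, let $\Omega$ be simply connected and $\Gamma_D$ connected. The divergence-free fields with zero normal trace on $\Gamma_N$ are then the fields $\operatorname{curl}v=(\partial_2v,-\partial_1v)$ with $v\in H^1(\Omega)$ and $v|_{\Gamma_N}=0$. Write $g^\perp=(-g_2,g_1)$. For $\sigma\in\mathbb P^p(\mathcal T)^2$ define

$$\tilde u[\sigma]=u^0+R_{\Gamma_D}(-\nu^{-1}\sigma-\nabla u^0),\qquad \tilde q[\sigma]=q^0+\operatorname{curl}R_{\Gamma_N}\big((\sigma-q^0)^\perp\big).$$

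These are a potential and an equilibrated flux reconstruction for every $j$. The adjoint problem is treated in the same way.

**Theorem 2.** *Let $\varepsilon=C_02^{-j/4}$ and let $\mathcal T$ be any triangulation.*

*(a) Let $q_h,\zeta_h\in\mathbb P^p(\mathcal T)^2$ be arbitrary. Take $\tilde u=\tilde u[q_h]$ and $\tilde q=\tilde q[q_h]$, and set $\eta^2=|||q_h+\nu\nabla\tilde u|||^2+|||q_h-\tilde q|||^2$. Then*

$$|||q-q_h|||\le\eta\le\sqrt{\mu(1+\varepsilon^2)}\;|||q-q_h|||,$$

*and the bound (3) holds with*

$$\Delta\le2\mu(1+\varepsilon^2)\,|||q-q_h|||\;|||\zeta-\zeta_h|||.$$

*(b) Let $\nu=1$. Take $\tilde u=\tilde u[q^0]$ and $\tilde q=\tilde q[-\nabla u^0]$. Then $\|\nabla(u-\tilde u)\|$ and $\|q-\tilde q\|$ are at most $\varepsilon E(q)$, and (3) holds with*

$$\Delta\le2\varepsilon^2E(q)E(\zeta).$$

The proof is given in Appendix B.

**Remark 2.** The upper bounds contain no unknown constant. They hold already for $j=0$, and they remain valid if (6) is solved inexactly.

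**Remark 3.** In case (b), $\tilde q-q_h$ reproduces the error field $q-q_h$ of any $q_h\in\mathbb P^p(\mathcal T)^2$ with relative error at most $\varepsilon$. Moreover, $E(q)\to0$ whenever the element diameters tend to zero. The gap therefore closes even on the meshes of Babuška and Aziz [27], where the finite element method can fail to converge.

### 3.3. Cost of the bounds

The overlay of $\mathcal T$ and $\mathcal S$ can have on the order of $N^2$ cells, as happens when many long edges pass close to a row of vertices. It need not be formed. Let $h_{\min}$ be the smallest height of a triangle of $\mathcal T$, and let $L=1+\log_2(\operatorname{diam}\Omega/h_{\min})$.

**Theorem 3.** *There is an auxiliary mesh with $O(NL)$ triangles whose angle bound $\alpha$ depends only on $\Omega$. This mesh, the reconstructions, and the numbers $\eta^2$, $\tilde s$ and $\Delta^2$ can be computed exactly with $O(NL\log N)$ arithmetic operations and comparisons, plus the solution of four systems (6) with $O(NL)$ unknowns. The implied constants depend only on $\Omega$, $p$ and $j$.*

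The proof is given in Appendix C. In particular, the level $j$ needed for a prescribed $\varepsilon$ does not depend on $\mathcal T$. A reconstruction is stored as one polynomial per auxiliary triangle and one per edge of $\mathcal T$.

> **Summary of the procedure.**
> 1. Build $\mathcal S_j$ from the vertices of $\mathcal T$.
> 2. For each of the four reconstructions, compute the edge polynomials (5).
> 3. Assemble (6) by line sweeps and solve it.
> 4. Evaluate $\tilde s$ and $\Delta$ by line sweeps, and return $[\tilde s-\Delta/2,\ \tilde s+\Delta/2]$.

## 4. Bounds for the quantity of interest on arbitrary tetrahedral meshes

In three dimensions the error is singular along edges, and a mesh adapted to the vertices no longer suffices. The two minima in (2) can still be evaluated if random choices are allowed.

**Theorem 4.** *Let $\Omega\subset\mathbb R^3$ have a connected boundary and admit a triangulation with rational vertices. Let $\Gamma_D=\partial\Omega$ and $g_D=0$, and fix $p$ and $\varepsilon>0$. There is a randomized algorithm with the following property.*

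*Its input is $\delta\in(0,\frac12)$, any tetrahedral mesh $\mathcal T$, the data $\nu$ and $f$, and any $q_h\in\mathbb P^p(\mathcal T)^3$. Coordinates and coefficients are rationals of at most $B\ge2$ bits. After $O(NB^{C}\log(1/\delta))$ bit operations it returns $\eta$ such that, with probability at least $1-\delta$,*

$$|||q-q_h|||\le\eta\le(1+\varepsilon)\sqrt\mu\;|||q-q_h|||.$$

*The constants depend only on $\Omega$, $p$ and $\varepsilon$.*

The proof is given in Appendix D. The probability refers only to the algorithm's own random choices.

Output bounds follow when also $g_D^O=0$. If $q_h$ and $\zeta_h$ are equilibrated, as the postprocessed HDG fluxes are, then $q_h-q$ and $\zeta_h-\zeta$ are orthogonal to $\nabla H_0^1(\Omega)$. Since $s=(\nu^{-1}q,\zeta)$, we obtain, with probability at least $1-2\delta$,

$$|s-(\nu^{-1}q_h,\zeta_h)|=|(\nu^{-1}(q_h-q),\zeta_h-\zeta)|\le\eta\,\eta^O,$$

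where $\eta^O$ is the adjoint estimator.

## 5. Examples

The two examples show why the constructions are nonlocal and leave the given mesh. In both, $\Omega=(0,1)^2$, $\nu=1$ and $u=0$ on $\partial\Omega$. The mesh consists of $k$ rows $(0,1)\times(y_i,y_{i+1})$, $y_i=i/k$, each cut by a diagonal.

### 5.1. Example 1 – Reconstructions on the given mesh

Let $f=f^O=(-1)^i$ and $\psi(y)=\frac12(-1)^i(y-y_i)(y_{i+1}-y)$ on row $i$. The field $q^0=(0,-\psi')$ is equilibrated and piecewise linear. With $\chi=\min\{1,kx,k(1-x)\}$, identity (2) gives

$$\|q-q^0\|\le\|q^0+\nabla(\chi\psi)\|\le Ck^{-3/2}.$$

Thus Theorem 2 yields $\Delta\le Ck^{-3}$.

Now let $v\in\mathbb P^m(\mathcal T)\cap H_0^1(\Omega)$. Every triangle $K$ has its short edge $e$ on $\partial\Omega$, where $\partial_yv=0$, and $|e|/|K|=2$. The inverse trace inequality [28] gives

$$\|\psi'\|_e^2\le(m+1)(m+2)\|\partial_yv-\psi'\|_K^2.$$

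Summing over $K$ shows that $\|q^0+\nabla v\|\ge c/(mk)$. Hence $\|\nabla(u-v)\|\ge c'/(mk)$ for $k\ge Cm^2$. Since $\|\tilde q+\nabla v\|\ge\|\nabla(u-v)\|$ for every equilibrated $\tilde q$, potentials of degree $m$ on $\mathcal T$ give $\Delta\ge c''(mk)^{-2}$. They lose a factor of order $k/m^2$, however they are chosen.

### 5.2. Example 2 – Patchwise estimators

On this mesh the linear finite element solution is $u_h=0$. Let $\eta^2=\sum_K\eta_K^2$, where $\eta_K$ depends arbitrarily on the mesh but sees $f$ and $u_h$ only within $M$ rows of $K$. Suppose that $\|\nabla(u-u_h)\|\le\eta$ for all piecewise constant $f$.

For $f=1$ we have $\eta\ge c$. Hence some residue class of rows modulo $P=4M+2$ contributes at least $c^2/P$ to $\eta^2$. Keep $f=1$ on the $2M+1$ classes nearest to it, and set $f=-1$ on the others. That contribution is unchanged, while now $\|\nabla u\|\le\max_y|\int_0^yf|\le P/k$. The effectivity index is therefore at least $ck/P^{3/2}$, which is proportional to the aspect ratio.

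## 6. Concluding remarks

Sharp a posteriori bounds for the Poisson problem require no geometric assumption on the mesh. The geometry affects only the cost, through a logarithm in two dimensions and through the bit length of the input in three.

The results have limits. The sharpness estimates are global, and for variable diffusion they depend on the contrast $\mu$. Theorem 3 counts exact operations, and no implementation or rounding analysis is presented. Theorem 4 is a complexity result with large constants, and it produces no reconstruction. We do not know a deterministic algorithm of nearly linear cost for arbitrary tetrahedral meshes.

## Appendix A. Projection onto gradients – proof of Theorem 1

Constants in this appendix depend only on $p$ and $\alpha$. We identify $\mathbb R^2$ with $\mathbb C$ and put $m=p+2$. Let $\boldsymbol\pi$ attain $E(\nabla w)$, and set $F=\partial_zw-\frac12(\pi_1-i\pi_2)$. Then $2\|F\|=E(\nabla w)$.

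**Conformity.** The continuation rule of Section 3.1 works on any convex open set $U\subset\Omega$ containing no vertex of $\mathcal T$. By (5), the resulting function $v_U$ is Lipschitz and $\nabla v_U-g$ is divergence-free in $U$. Hence

$$w-v_U\ \text{ is harmonic in }U. \tag{A.1}$$

On the intersection of two such sets, the two functions differ by a harmonic piecewise polynomial, and therefore by a single polynomial.

Take for $U$ a thin rhombus around the common side of $Q,Q'\in\mathcal S_j$. It follows that $v_Q-v_{Q'}$ is a polynomial of degree at most $p+1$ on that side, so $b$ is continuous across it. A boundary side of $Q$ lies in a single edge of $\mathcal T$. There $v_Q$ is a polynomial and $b=0$. Thus $b\in V$.

**A holomorphic derivative.** Define $H=\partial_z^mw$ inside each triangle of $\mathcal T$. Since $v_U$ has piecewise degree less than $m$, we have $H=\partial_z^m(w-v_U)$. By (A.1), $H$ extends holomorphically to $\Omega$ minus the vertices of $\mathcal T$.

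On each triangle, $F$ is a holomorphic function plus a polynomial in $(x_1,x_2)$ of degree at most $p$. Hence, for every unit direction $\tau\in\mathbb C$,

$$\partial_\tau^{p+1}F=\tau^{p+1}H\quad\text{inside each }K\in\mathcal T. \tag{A.2}$$

Let $e$ be a boundary edge of $K$, with tangent $\tau$. As in (5), choose $P\in\mathbb P^{p+1}$ with $\nabla^2P=\nabla\cdot g_K$, and with $P=0$ and $\partial_nP=g_K\cdot n$ on $e$. Then $h=w-P$ is harmonic in $K$ with a homogeneous Dirichlet or Neumann condition on $e$, so it extends across the open edge by reflection. We have

$$\partial_\tau^mh=2\operatorname{Re}(\tau^mH),\qquad \partial_\tau^{m-1}\partial_nh=\pm2\operatorname{Im}(\tau^mH).$$

Consequently,

$$\tau^mH\ \text{ is purely imaginary along }e\text{, or real along }e. \tag{A.3}$$

The next lemma is the step at which the shape of the elements drops out.

**Lemma A.1.** *Let $x\in\Omega$, and let $U$ be the component of $B(x,4\rho)\cap\Omega$ containing $x$. Suppose that $\bar U$ contains no vertex of $\mathcal T$, and that $U$ is either the whole disc or the disc cut by one boundary edge. Then $|H(x)|\le C\rho^{-m}\|F\|_U$.*

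*Proof.* Let $\varphi$ be a smooth function, radial about $x$ and supported in $\bar B(x,\rho)$, with $\int\varphi=1$ and $|D^k\varphi|\le C_k\rho^{-2-k}$. Suppose first that $U$ is a disc. The mean value property gives $H(x)=\sum_K\int_KH\varphi$.

Let $K$ meet $U\cap\bar B(x,\rho)$. Since $K$ is convex, its vertices lie outside $B(x,4\rho)$. We claim that $\bar B(x,\rho)$ misses some side of $K$. Otherwise, take a vertex $a$ with angle at least $\pi/3$, and points $y,y'\in\bar B(x,\rho)$ on the two sides at $a$. The law of cosines gives

$$\min\{|y-a|,|y'-a|\}\le|y-y'|\le2\rho.$$

Then $|a-x|\le3\rho$, a contradiction.

Use polar coordinates $(t,\theta)$ about the vertex opposite to the missed side. Each ray in $K$ starts and ends outside the support of $\varphi$. By (A.2) and integration by parts in $t$,

$$\int_KH\varphi=(-1)^{p+1}\iint e^{-i(p+1)\theta}\,F\;\partial_t^{p+1}(t\varphi)\,dt\,d\theta.$$

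On the support of $\varphi$ we have $t\ge3\rho$, so $|\partial_t^{p+1}(t\varphi)|\le Ct\rho^{-p-3}$. Therefore

$$\Big|\int_KH\varphi\Big|\le C\rho^{-p-3}\int_{K\cap B(x,\rho)}|F|.$$

Summing over $K$ and applying the Cauchy–Schwarz inequality proves the bound.

In the boundary case, (A.3) and Schwarz reflection extend $H$ to the whole disc. Hence $|H(x)|\le|\int_UH\varphi|+|\int_UH\varphi^*|$, where $\varphi^*$ is the mirror image of $\varphi$. Within $U$, the support of $\varphi^*$ lies in $\bar B(x,\rho)$. The same argument bounds both terms. ∎

For $Q\in\mathcal S$, let $\delta_Q$ be the distance to the vertices of $Q$, and let $\omega_Q$ be the union of the triangles of $\mathcal S$ touching $Q$.

**Lemma A.2.** *On every $Q\in\mathcal S$ we have $|H|\le C\,\delta_Q^{-m}(\delta_Q/h_Q)^{1/4}\|F\|_{\omega_Q}$.*

*Proof.* Let $x\in Q$ and $\rho=c\,\delta_Q(x)$, with $c=c(\alpha)$ small. The disc $\bar B(x,4\rho)$ meets at most one side of $Q$. If that side is shared with $Q'$, the disc lies in $Q\cup Q'$ and avoids their vertices. Since every vertex of $\mathcal T$ is a vertex of $\mathcal S$, Lemma A.1 applies. This proves the claim wherever $\delta_Q$ is comparable to $h_Q$.

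Let $a$ be a vertex of $Q$, and let $r=c'h_Q$ with $c'$ small. The part $\Sigma$ of the star of $a$ within distance $r$ of $a$ is a disc, or a sector of opening $\vartheta\le2\pi$. On $\Sigma\setminus\{a\}$ the holomorphic function $W(z)=(z-a)^mH(z)$ satisfies

$$|W(z)|\le C\|F\|_{\omega_Q\cap B(a,2|z-a|)}.$$

So $W$ is bounded and tends to zero at $a$.

If $\Sigma$ is a disc, the Schwarz lemma gives $|W(z)|\le(|z-a|/r)\sup_\Sigma|W|$. If $\Sigma$ is a sector, $W^2$ is real on both radii by (A.3). Map $\Sigma$ onto a half-disc by the power $\pi/\vartheta$, reflect, and apply the Schwarz lemma to $W^2$. This gives

$$|W(z)|\le(|z-a|/r)^{\pi/(2\vartheta)}\sup_\Sigma|W|.$$

In both cases the exponent is at least $1/4$. ∎

**Interpolation.** Fix $Q\in\mathcal S$ and let $h=w-v_Q$. This function is harmonic in $Q$, and its partial derivatives of order $m$ are bounded by $2|H|$. Let $Q'\subset Q$ be a triangle of $\mathcal S_j$, of diameter $h'=2^{-j}h_Q$.

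If $Q'$ contains no vertex of $Q$, then $\delta_Q\ge ch'$ on $Q'$. The Bramble–Hilbert lemma gives $\|\nabla(h-Ih)\|_{Q'}\le C(h')^{m-1}\|H\|_{Q'}$. By Lemma A.2, the squares of these terms sum to at most

$$C(h')^{2m-2}h_Q^{-1/2}\|F\|_{\omega_Q}^2\int_{ch'}^\infty t^{3/2-2m}\,dt\le C2^{-j/2}\|F\|^2_{\omega_Q}.$$

At most three triangles $Q'$ remain. Scale one of them to unit diameter, which preserves the Dirichlet integral. Then

$$|D^mh|\le M\delta_{Q'}^{1/4-m},\qquad M=C2^{-j/4}\|F\|_{\omega_Q}.$$

Let $P$ be the Taylor polynomial of $h$ of degree $m-1$ at the barycenter $x_c$. Since $\delta_{Q'}(x+t(x_c-x))\ge c(\delta_{Q'}(x)+t)$, Taylor's formula gives

$$|\nabla(h-P)(x)|\le CM\int_0^1t^{m-2}(\delta_{Q'}(x)+t)^{1/4-m}\,dt\le CM\delta_{Q'}(x)^{-3/4}.$$

Hence $\|\nabla(h-P)\|_{L^{5/2}(Q')}\le CM$. Because $W^{1,5/2}(Q')\subset C(\bar Q')$ and $IP=P$, the function $h$ is continuous on $\bar Q'$ and $\|\nabla(h-Ih)\|_{Q'}\le CM$.

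It follows that $w$ is continuous, so $Iw\in V_j$. On each $Q'$ we have $w-b-Iw=h-Ih$, since $v_{Q'}-v_Q$ is a polynomial. The patches $\omega_Q$ have bounded overlap, and therefore

$$\|\nabla(w-b-Iw)\|\le C2^{-j/4}\|F\|.$$

By (4) and (6), $R_\Gamma g$ is the best approximation of $w$ in $b+V_j$. This proves Theorem 1. ∎

## Appendix B. Sharpness of the bounds – proof of Theorem 2

Since $E(\nabla w)\le\|\nabla w-g\|$, Theorem 1 and orthogonality give

$$\|g-\nabla R_\Gamma g\|^2\le(1+\varepsilon^2)\min_{v\in V}\|g-\nabla v\|^2.$$

(a) Inserting the weight $\nu$ or $\nu^{-1}$ on both sides costs a factor of at most $\mu$. Each term of $\eta^2$ thus lies between the corresponding minimum in (2) and $\mu(1+\varepsilon^2)$ times that minimum. The estimate for $\Delta$ follows from $|||\tilde q+\nu\nabla\tilde u|||\le\sqrt2\,\eta$ and its adjoint counterpart.

(b) For $g=-q^0-\nabla u^0$ and $\Gamma=\Gamma_D$, the solution of (4) is $w=u-u^0$. For $g=(-\nabla u^0-q^0)^\perp$ and $\Gamma=\Gamma_N$, it satisfies $\operatorname{curl}w=q-q^0$. In both cases $E(\nabla w)=E(q)$, so Theorem 1 gives the two error estimates. Finally,

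$$\|\tilde q+\nabla\tilde u\|^2=\|q-\tilde q\|^2+\|\nabla(u-\tilde u)\|^2\le2\varepsilon^2E(q)^2,$$

and the same holds for the adjoint problem. ∎

## Appendix C. Integration without the overlay – proof of Theorem 3

**The auxiliary mesh.** Geodesic and Euclidean distances in $\Omega$ are comparable. Choose $\varrho=c(\Omega)h_{\min}$ so that, for every vertex $a$ of $\mathcal T$, the hat function of $a$ is positive on $\bar\Omega\cap B(a,4\varrho)$.

We use three standard properties of newest vertex bisection from a fixed, suitably labeled triangulation of $\Omega$ [29]:

- It produces finitely many shapes and edge directions.
- The number of triangles created is at most a constant times the number marked.
- Refining a triangle creates none that is more than one generation finer.

Fix a small $c_1=c_1(\Omega)$, and let $\mathcal V$ be the vertex set of $\mathcal T$. Mark and refine $Q$ as long as

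$$h_Q>c_1\max\{\operatorname{dist}(Q,\mathcal V),\varrho\}.$$

There are $O(L)$ generations, and each vertex causes $O(1)$ marks per generation. We obtain $O(NL)$ triangles, all of diameter at least $c\varrho$. Passing lists of nearby vertices from parents to children, this takes $O(NL)$ operations.

Suppose $a\in\mathcal V$ is not a node of this mesh. Let $a'$ be a vertex of the smallest edge or triangle containing $a$, so that $|a-a'|\le c_1\varrho$. Move each node $y$ by $\chi(|y-a|/\varrho)(a-a')$. Here $\chi$ equals $1$ on $[0,\frac12]$, vanishes on $[1,\infty)$, and is linear in between.

The interpolated displacement has gradient at most $Cc_1$ and is tangent to $\partial\Omega$. It is supported in the disc or half-disc $\bar\Omega\cap B(a,2\varrho)$, and these sets are disjoint for different $a$. For small $c_1$ the moved mesh is therefore a shape-regular triangulation $\mathcal S$ of $\Omega$ whose vertices include $\mathcal V$.

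Only $O(1)$ triangles of $\mathcal S_j$ are moved for each $a$, and they lie in the star of $a$ in $\mathcal T$. Integrating over their cells directly costs $O(N)$ in total. The sides of all other triangles have directions in a fixed finite set.

**Transfer matrices.** Let $Q\in\mathcal S_j$ be unmoved. On each of its cells, each of the functions $v_Q$, $b$ and $R_\Gamma g$ is a polynomial, which changes by $D_e$ when $e$ is crossed. Test polynomials do not change. Collect the coefficients of all these polynomials in a vector $\mathbf c$. Crossing $e$ adds to $\mathbf c$ a vector that depends only on $e$ and the sense of crossing.

Every required volume integrand $\phi$ is a polynomial on each cell $K\cap Q$. Its coefficients are linear functions of $(1,\mathbf c,\mathbf c\otimes\mathbf c)$ that depend only on $K$.

Choose coordinates $(x,y)$ in which no edge of $\mathcal T$ is vertical. There is a continuous piecewise polynomial $\Psi$ on $Q$ with $\partial_y\Psi=\phi$. Indeed, start with any primitive on one cell, and across an edge $y=l_e(x)$ put

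$$\Psi'=\Psi+\int_{l_e(x)}^y(\phi'-\phi)\,dy,$$

where primes denote the polynomials on the next cell. Then $\int_Q\phi=\int_{\partial Q}\Psi\,n_y$.

Along a side with direction $\tau$, define in the same way a continuous piecewise polynomial $\Theta$ with $\partial_\tau\Theta=\Psi$. The integral of $\Psi$ over that side is the difference of the end values of $\Theta$.

The state $(1,\mathbf c,\mathbf c\otimes\mathbf c,\Psi,\Theta)$ has bounded dimension. Crossing $e$ multiplies it by a matrix that depends on $e$ and $\tau$, but **not on $Q$**. Hence $\int_Q\phi$ is obtained from three queries of the following kind: find the ordered product of the matrices of the edges crossed by a given segment.

The nodal values needed for $Iv_Q$ are found by $O(1)$ such queries along segments parallel to the sides of $Q$. Degenerate positions are resolved by a symbolic perturbation of the segments into $Q$. Integrals over a boundary side involve a single cell.

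**Answering the queries.** For each of the finitely many directions, sweep a line with that direction across $\mathcal T$. Keep the edges it crosses in a balanced search tree, and store at each node the ordered product over its subtree. Boundary edges carry the identity matrix.

Edges of $\mathcal T$ do not cross one another, so the sweep needs only $O(N)$ insertions and deletions. Each update costs $O(\log N)$. So does each query, including its placement in the sweep and the location of its end points. There are $O(NL)$ queries. A bounded number of rounds of sweeps computes $b$, the right-hand sides of (6), and finally $\eta^2$, $\tilde s$ and $\Delta^2$. ∎

## Appendix D. Tetrahedral meshes – proof of Theorem 4

We may assume that $\varepsilon$ is small and rational, and it suffices to obtain relative errors $O(\varepsilon)$. Note that $N\le2^{CB}$.

**Reduction to dual norms.** Since $\partial\Omega$ is connected, the divergence-free fields in $L^2(\Omega)^3$ are exactly the curls of fields in $H^1(\Omega)^3$ [30, Theorem I.3.4]. Consider the two cases

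$$\begin{aligned}&W=H^1(\Omega)^3,&&D=\operatorname{curl},&&r(w)=(\nu^{-1}q_h,\operatorname{curl}w);\\ &W=H_0^1(\Omega),&&D=\nabla,&&r(w)=(f,w)+(q_h,\nabla w).\end{aligned}$$

In each case $DW$ is closed, and $r(w)=(\sigma,Dw)$ for a unique $\sigma\in DW$. Call these fields $\sigma_1$ and $\sigma_2$. By (2),

$$|||q-q_h|||^2\le\nu_{\max}\|\sigma_1\|^2+\nu_{\min}^{-1}\|\sigma_2\|^2\le\mu\,|||q-q_h|||^2.$$

It remains to estimate $\|\sigma\|$ with relative error $O(\varepsilon)$.

**A nearly tight frame.** Fix a rational triangulation $\mathcal M_0$ of $\Omega$, with hat functions $\beta_1,\beta_2,\dots$. Its Freudenthal refinement $\mathcal M_j$ is obtained by cutting each tetrahedron along the planes $\beta_i+\beta_{i+1}+\dots+\beta_k\in2^{-j}\mathbb Z$. These meshes are never stored.

Let $\psi_\lambda$ run through the nodal hat functions in $W$ of all levels $j$, scaled by $2^{\lfloor j/2\rfloor}$. In the first case they are taken componentwise. We use two classical facts [19], whose constants depend only on $\mathcal M_0$:

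- The sum $\sum_\lambda r(\psi_\lambda)^2$ is equivalent to $\|r\|_{W'}^2$.
- The block of the matrix $(\partial_i\psi_\lambda,\partial_k\psi_{\lambda'})$ between levels $j$ and $j'$ has norm at most $C2^{-|j-j'|/2}$.

Define $T\sigma=((\sigma,D\psi_\lambda))_\lambda$. By the first fact and the closed range theorem, $T^*T$ has its spectrum on $DW$ in a fixed interval $[a_0,a_1]\subset(0,\infty)$.

Choose a rational polynomial $\chi$ with $|\sqrt t\,\chi(t)-1|\le\varepsilon$ on that interval. The Gram matrix $A=TT^*$ satisfies $\chi(A)T=T\chi(T^*T)$. Hence $\|\chi(A)T\sigma\|$ differs from $\|\sigma\|$ by at most $\varepsilon\|\sigma\|$.

Let $A_m$ retain the blocks of $A$ with $|j-j'|\le m$. By the second fact, $\|\chi(A)-\chi(A_m)\|\le\varepsilon/\sqrt{a_1}$ for some $m=m(\Omega,\varepsilon)$. Setting $\phi_\lambda=\sum_{\lambda'}\chi(A_m)_{\lambda\lambda'}\psi_{\lambda'}$, we get

$$(1-2\varepsilon)\|\sigma\|\le\Big(\sum_\lambda r(\phi_\lambda)^2\Big)^{1/2}\le(1+2\varepsilon)\|\sigma\|. \tag{D.1}$$

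**Only $O(B)$ levels matter.** At level $j$, at most $CN4^j$ hat functions have supports meeting a face of $\mathcal T$. For these, $|r(\psi_\lambda)|\le2^{CB-3j/2}$. For the other $O(8^j)$ hat functions, integration by parts gives $|r(\psi_\lambda)|\le2^{CB-5j/2}$. The matrix $\chi(A_m)$ is bounded and couples only levels at distance at most $m'=m\deg\chi$. Hence the levels above $J$ contribute at most $2^{CB-J}$ to the sum in (D.1).

If $r\ne0$, then $r$ is nonzero on some element or face bubble multiplied by a barycentric monomial of bounded degree. This test function is supported on at most two elements and has norm at most $2^{CB}$. The value of $r$ on it is a rational number of $O(B)$ bits. Thus $\|\sigma\|\ge2^{-CB}$. We may therefore stop at a level $J=O(B)$, at the price of a further relative error $\varepsilon$.

**Translation classes.** A node of level $j$ has integer coordinates $n_i=2^j\beta_i$. The function $\phi_\lambda$ is determined by chains of at most $1+\deg\chi$ overlapping hat functions, all of level at least $j-m'$. On their supports,

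$$|2^j\beta_i-n_i|<n^*:=2^{m'+1}(1+\deg\chi).$$

Put two indices in the same class if they have the same level, the same vector component, and the same values of $\min\{n_i,n^*\}$ and $n_i\bmod2^{m'}$ for all $i$. There are $O(1)$ classes per level. Each is parametrized affinely by the integer points of a simplex of dimension at most three.

Two nodes of one class differ by a translation parallel to the face of $\mathcal M_0$ spanned by $\{i:n_i\ge n^*\}$. On the supports just described, this translation adds multiples of $2^{m'-j}$ to those coordinates $\beta_i$, keeps them positive, and leaves the others unchanged. It therefore preserves the open faces of $\mathcal M_0$ and all the meshes involved. The functions $\phi_\lambda$ of one class are consequently translates of a single function $\phi$, which is affine on $O(1)$ tetrahedra $S$ and zero elsewhere.

Now $r(\phi(\cdot-t))$ is a sum of $O(N)$ integrals of polynomials over polytopes $K\cap(S+t)$. The vertices of such a polytope are affine in $t$ on each cell of an arrangement of $O(1)$ planes. So each integral is a polynomial in $t$ of bounded degree on each cell. The entries $r(\phi_\lambda)$ of one class thus form a vector of the kind treated in the next lemma.

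**Lemma D.1.** *Let $x:\mathbb Z^3\to\mathbb Q$ be a sum of $O(N)$ terms, with $N\le2^{CB}$. Suppose each term is a polynomial of bounded degree times the indicator of a rational polytope, possibly partly open, and is described by $O(B)$ bits. For fixed $\varepsilon$, one can estimate $\|x\|_{\ell^2}^2$ with relative error $O(\varepsilon)$ and success probability at least $3/4$ in $NB^{O(1)}$ bit operations.*

*Proof.* Enlarging $B$ by a constant factor, assume that $B\ge1/\varepsilon$ and that $x$ is supported in a cube about the origin with at most $2^B$ lattice points. If $x=0$, the procedure below returns zero.

*The sampler.* Draw $(\omega,\omega_0)$ uniformly from $[0,1)^4$, and let $U_n$ be the fractional part of $\omega\cdot n+\omega_0$. These variables are uniform and pairwise independent. Put

$$y_n=(1+\varepsilon)^kx_n\qquad\text{if }(1+\varepsilon)^{-2k-2}<U_n\le(1+\varepsilon)^{-2k}.$$

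For $a>0$,

$$\min\Big\{1,\frac{x_n^2}{(1+\varepsilon)^2a}\Big\}\le\Pr(y_n^2>a)\le\frac{x_n^2}{a}. \tag{D.2}$$

From an independent copy $U'$, define signs $s_n=1$ if $U_n'<\frac12$ and $s_n=-1$ otherwise. Let $Z=\sum_ns_ny_n$ and $\theta_0=\varepsilon^{11}/B$. Let $M$ be the median of $|Z|$ over $C\log(1/(\varepsilon\theta_0))$ independent draws of the signs, with $U$ fixed. We claim that

$$\Pr(M>t)=(1+O(\varepsilon))\,\theta\qquad\text{whenever }\theta:=\|x\|^2/t^2\in[\theta_0/2,\,2\theta_0]. \tag{D.3}$$

By scaling, take $t=1$. Call an entry *large* if $y_n^2>\gamma:=\varepsilon^5$. By pairwise independence and (D.2), two large entries occur with probability at most $(\theta/\gamma)^2\le2\varepsilon\theta$.

Let $Y$ be the sum of the squares of the entries that are not large. Integrating (D.2) and using Jensen's inequality gives

$$\mathbb EY\le\sum_nx_n^2\big(1+\log x_n^{-2}\big)\le\theta\big(1+\log(2^B/\theta)\big)\le\varepsilon^2/2.$$

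Pairwise independence and (D.2) also give

$$\operatorname{Var}Y\le\sum_n\int_0^\gamma2a\,\frac{x_n^2}{a}\,da=2\gamma\theta.$$

By Chebyshev's inequality, $\Pr(Y>\varepsilon^2)\le8\varepsilon\theta$.

Outside these two events, let $y^*$ be the large entry, or zero if there is none. Over the random signs, the remaining part of $Z$ has second moment $Y\le\varepsilon^2$. It therefore exceeds $2\varepsilon$ in modulus with probability at most $1/4$. By Hoeffding's inequality, $\big|M-|y^*|\big|\le2\varepsilon$ except with probability at most $\varepsilon\theta$.

Finally, (D.2) and the Bonferroni inequalities show that

$$\Pr\big(\max_n|y_n|>1\pm2\varepsilon\big)=(1+O(\varepsilon))\,\theta.$$

This proves (D.3).

*The estimate.* Take $R=\lceil C\varepsilon^{-2}/\theta_0\rceil$ independent copies of $M$, and let $t^*$ be the $\lceil\theta_0R\rceil$-th largest. Apply (D.3) and Chebyshev's inequality to the numbers of copies exceeding the two thresholds given by $t^2=(1\pm C'\varepsilon)\|x\|^2/\theta_0$. With probability at least $7/8$,

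$$\theta_0(t^*)^2=(1+O(\varepsilon))\|x\|^2.$$

*The cost.* We need $B^{O(1)}$ values of $Z$. By a union bound, outside an event of probability $1/8$, only $O(B)$ values of $k$ occur, and rounding the random parameters to $O(B)$ bits changes no weight and no sign.

Introduce the integer parts of the two affine forms defining $U_n$ and $U'_n$ as additional variables. For a fixed $k$, a fixed sign and one term of $x$, the contribution to $Z$ is then the sum of a polynomial over the integer points of a rational polytope in $\mathbb R^5$. In fixed dimension and degree, such a sum can be computed exactly in time polynomial in its bit length [24, 25]. Adding the results along a balanced tree, with fast integer multiplication, costs $NB^{O(1)}$ bit operations. ∎

Apply Lemma D.1 to each of the $O(B)$ classes, for both $\sigma_1$ and $\sigma_2$. Taking the median of $O(\log(B/\delta))$ independent runs makes all the estimates correct simultaneously with probability at least $1-\delta$. By (D.1), their sums approximate $\|\sigma_1\|^2$ and $\|\sigma_2\|^2$ with relative error $O(\varepsilon)$. Multiplying the result by $1+C\varepsilon$ and rescaling $\varepsilon$ proves Theorem 4. ∎
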